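\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\T}{\kw{T}}
\newcommand{\Rf}{\kw{ref}\,}
\newcommand{\Nat}{\kw{nat}}
\newcommand{\Bool}{\kw{bool}}
\newcommand{\Alloc}{\kw{alloc}\,}
\newcommand{\Get}{\kw{get}\,}
\newcommand{\Put}{\kw{set}\,}
\newcommand{\Eq}{\kw{eq}\,}
\newcommand{\Ret}{\kw{ret}\,}
\newcommand{\Map}{\kw{map}\,}
\newcommand{\Step}{\kw{step}}
\newcommand{\Next}{\kw{next}\,}
\newcommand{\Wait}{\kw{wait}}
\newcommand{\Ltr}{{\blacktriangleright}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Out}{\mathrm{Out}}
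\newcommand{\id}{\mathrm{id}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\gl}[1]{\langle #1\rangle}

\title{Local reference types without impredicativity\\[4pt]
\large Garbage collection and data abstraction for higher-order store}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in ZFC, a possible-worlds model of general references whose memory cells have semantic types. It satisfies the theory of univalent reference types of Sterling, Gratzer, and Birkedal, whose own construction assumes a conjectural model of impredicative guarded homotopy type theory. It also satisfies the laws of \emph{local} store, including garbage collection, and it supports an equality test on references, recursive types, and polymorphism. Two implementations of an abstract type are equal in the model whenever one simulates the other, even if the simulation is not invertible. For first-order programs over cells of numbers, no further equation can be added without identifying distinct observations.
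\end{abstract}

\section{Introduction}

A model of a programming language can be measured by the equations it satisfies and by the assumptions needed to build it. For mutable state, progress on the first count has often been paid for on the second.

Sterling, Gratzer, and Birkedal~\cite{sgb24} showed that, in a univalent metatheory, a model of higher-order store is invariant under reordering allocations and under replacing the contents of a cell by isomorphic data. Their main theorem assumes a suitable impredicative universe in guarded homotopy type theory, and they leave the existence of a model with such a universe as a conjecture. We give a different model that needs no assumption beyond ZFC and satisfies a larger equational theory.

\subsection{Global and local theories of dynamic allocation}

In a theory of \emph{local} store, a cell that nobody can reach might as well not exist: we have $(\Alloc a;\,m)\equiv m$. Plotkin and Power~\cite{pp02} gave a possible-worlds model of local store for cells holding ground data, and Staton~\cite{staton} proved a completeness theorem for its theory. Kammar, Levy, Moss, and Staton~\cite{klms} allowed cells to hold pointers and raised the problem of extending their model to cells that hold functions. The recent refinement by van Rooij et al.~\cite{rooij} also concerns ground data and pointers.

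The possible-worlds models of higher-order store in~\cite{levy,sgb22,asb,sgb24} are instead \emph{global}. In particular, it is noted in~\cite{sgb24} that its model cannot equate programs allocating different numbers of cells, and that it has no equality test on references. Game semantics does give fully abstract models of general references~\cite{ahm,mt}, and relational models~\cite{ahmed,bst} establish local laws as observational equivalences. Our concern is to obtain such laws as equalities in a functional model, where types are indexed sets and programs are functions.

\subsection{Semantic worlds and the problem of size}

A \emph{semantic world} assigns semantic types to locations, and a semantic type is a family of sets indexed by worlds. Step-indexing breaks this circle~\cite{ahmed,bmss}, but a problem of size remains. The state monad quantifies over all worlds, and there are as many worlds as types. It is observed in~\cite{sgb22} that the monad therefore cannot be defined using the lifting of a Grothendieck universe to the topos of trees. This is why~\cite{sgb22,asb,sgb24} use impredicative universes.

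We let the size bound \emph{grow with the step index}. A world at index $n$ mentions types only up to index $n-1$. If types may be larger at index $n$ than at index $n-1$, then the worlds at index $n$ are few enough to quantify over. This combines the Hofmann--Streicher universe~\cite{hs} with the stratification that Ahmed~\cite{ahmed} uses for predicates on syntax. No large cardinals are needed.

\subsection{Data abstraction in the heap beyond isomorphism}

Consider two objects that report whether a button has been pressed an odd number of times:
\begin{align*}
\kw{tally} &:\equiv \ell\gets\Alloc 0;\ \Ret\gl{\,(x\gets\Get\ell;\ \Put\ell\,(x+1)),\ \Map\kw{odd}\,(\Get\ell)\,}\\
\kw{toggle} &:\equiv \ell\gets\Alloc\kw{false};\ \Ret\gl{\,(x\gets\Get\ell;\ \Put\ell\,(\kw{not}\,x)),\ \Get\ell\,}
\end{align*}
Their cells do not have isomorphic types, so the representation independence rule of~\cite{sgb24} does not apply. They are nevertheless equal in our theory (Theorem~\ref{thm:derived}).

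The connection between local state and relational parametricity~\cite{reynolds} goes back to O'Hearn and Tennent~\cite{ot}, and was developed for pointers by Reddy and Yang~\cite{ry}. We use \emph{dimensions}, taken from presheaf models of parametricity~\cite{bcm,nvd,ch}: a type depending on a dimension connects two types, much as a relation does. Our monad hides fresh dimensions by the same quotient that hides fresh locations. One lemma about this quotient yields both garbage collection and data abstraction.

Our main result is Theorem~\ref{thm:main}, which constructs the model. Theorems~\ref{thm:masking} and~\ref{thm:complete} show that it is non-degenerate and that its first-order theory is maximal.

\section{A higher-order language with local reference types}\label{sec:language}

We extend the language of~\cite{sgb24}, a version of Moggi's monadic metalanguage~\cite{moggi}. The types are
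\[
\sigma,\tau ::= \alpha\mid 1\mid\Nat\mid\sigma\times\tau\mid\sigma+\tau\mid\sigma\to\tau\mid\T\tau\mid\Rf\tau\mid\forall\alpha.\tau\mid\mu\alpha.\tau,
\]
with $\Bool:\equiv 1+1$. We have the usual terms and $\beta/\eta$-laws for unit, product, sum and function types, and the monad laws for $\kw{ret}$ and $x\gets m;\,m'$. We write $\kw{map}$ for the functorial action of $\T$. We include numerals and arithmetic primitives with their true equations; other countable base types can be treated like $\Nat$. The remaining constructs are:
\begin{gather*}
\kw{alloc}:\sigma\to\T(\Rf\sigma)\qquad
\kw{get}:\Rf\sigma\to\T\sigma\qquad
\kw{set}:\Rf\sigma\to\sigma\to\T1\\
\kw{eq}:\Rf\sigma\to\Rf\sigma\to\Bool\qquad \Step:\T1\qquad
\frac{\Gamma,f:\sigma\to\T\tau,x:\sigma\vdash m:\T\tau}{\Gamma\vdash\kw{rec}\,f\,x.\,m:\sigma\to\T\tau}\\[4pt]
\frac{\Gamma\vdash e:\tau\quad\alpha\text{ not free in }\Gamma}{\Gamma\vdash\Lambda\alpha.e:\forall\alpha.\tau}\qquad
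\frac{\Gamma\vdash e:\forall\alpha.\tau}{\Gamma\vdash e\,\sigma:\T(\tau[\sigma/\alpha])}\\[4pt]
\kw{fold}:\tau[\mu\alpha.\tau/\alpha]\to\mu\alpha.\tau\qquad
\kw{unfold}:\mu\alpha.\tau\to\T(\tau[\mu\alpha.\tau/\alpha])
\end{gather*}

\subsection{The equational theory of general reference types}

As in other guarded models, the effect $\Step$ records each unfolding of a recursive definition and each read from the heap. Laws (G1)--(G8) are those of~\cite[Figure~1]{sgb24}. By (G9), type application and $\kw{unfold}$ also take a step.
\begin{align*}
(\kw{rec}\,f\,x.\,m)\,a&\equiv\Step;\ m[(\kw{rec}\,f\,x.\,m)/f,\,a/x]\tag{G1}\\
\Put r\,a;\ \Get r&\equiv\Step;\ \Put r\,a;\ \Ret a\tag{G2}\\
x\gets\Alloc a;\ \Put x\,a';\ \Ret x&\equiv\Alloc a'\tag{G3}\\
\Put r\,a;\ \Put r\,a'&\equiv\Put r\,a'\tag{G4}\\
x\gets\Get r;\ y\gets\Get r';\ \Ret\gl{x,y}&\equiv y\gets\Get r';\ x\gets\Get r;\ \Ret\gl{x,y}\tag{G5}\\
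x\gets\Get r;\ \Put r\,x;\ \Ret x&\equiv\Get r\tag{G6}\\
\Get r;\ m&\equiv\Step;\ m\tag{G7}\\
x\gets m;\ \Step;\ \Ret x&\equiv\Step;\ m\tag{G8}\\
(\Lambda\alpha.e)\,\sigma\equiv\Step;\ \Ret e[\sigma/\alpha],\qquad \kw{unfold}\,(\kw{fold}\,e)&\equiv\Step;\ \Ret e\tag{G9}
\end{align*}

\subsection{The equational theory of local reference types}

The next laws say that allocation can be discarded, that it commutes with every computation, and that references behave as names. We write $r\mathbin{\#}r'\vdash m\equiv m'$ for the equation $m\equiv\kw{if}\ \Eq r\,r'\ \kw{then}\ m\ \kw{else}\ m'$. Variables bound by $\gets$ do not occur in $a$, $m$, $r$ or $r'$.
\begin{align*}
\Alloc a;\ m&\equiv m\tag{L1}\\
x\gets\Alloc a;\ y\gets m;\ \Ret\gl{x,y}&\equiv y\gets m;\ x\gets\Alloc a;\ \Ret\gl{x,y}\tag{L2}\\
\Eq r\,r&\equiv\kw{true}\tag{L3}\\
\kw{if}\ \Eq r\,r'\ \kw{then}\ e[r/x]\ \kw{else}\ e'&\equiv\kw{if}\ \Eq r\,r'\ \kw{then}\ e[r'/x]\ \kw{else}\ e'\tag{L4}\\
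x\gets\Alloc a;\ \Ret\gl{x,\Eq x\,r}&\equiv x\gets\Alloc a;\ \Ret\gl{x,\kw{false}}\tag{L5}\\
r\mathbin{\#}r'\vdash\quad\Put r\,a;\ \Put r'\,a'&\equiv\Put r'\,a';\ \Put r\,a\tag{L6}\\
r\mathbin{\#}r'\vdash\quad\Put r\,a;\ \Get r'&\equiv y\gets\Get r';\ \Put r\,a;\ \Ret y\tag{L7}
\end{align*}

Our last rule expresses data abstraction. Fix a type variable $\alpha$, let $\kappa$ range over all types in which $\alpha$ is not free, and define
\[
P::=\alpha\mid\kappa\mid P\times P\mid P+P,\qquad
Q::=\alpha\mid\kappa\mid Q\times Q\mid Q+Q\mid\kappa\to Q\mid\T Q.
\]
We write $Q[\sigma]$ for $Q[\sigma/\alpha]$. A function $\psi:\sigma\to\tau$ induces $Q\gl{\psi}:Q[\sigma]\to Q[\tau]$ by the usual functorial action, and likewise for $P$. An \emph{interface} is a finite list of operations $o_j:P_j\to Q_j$. Let $\alpha$ be fresh for $\Gamma$, $\sigma$ and $\tau$. Suppose that in context $\Gamma$ we have $\psi:\sigma\to\tau$ and two implementations $a_j:P_j[\sigma]\to Q_j[\sigma]$ and $b_j:P_j[\tau]\to Q_j[\tau]$. The \textsc{simulation} rule is
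\[
\frac{\Gamma,x:P_j[\sigma]\vdash Q_j\gl{\psi}\,(a_j\,x)\equiv b_j\,(P_j\gl{\psi}\,x)\ \text{ for all }j
\qquad\Gamma,(o_j:P_j\to Q_j)_j\vdash c:\T\kappa}
{\Gamma\vdash c[\sigma/\alpha,\vec a/\vec o\,]\equiv c[\tau/\alpha,\vec b/\vec o\,]:\T\kappa}.
\]
The client $c$ is arbitrary. It may allocate cells whose types mention $\alpha$ and return closures that use them. The function $\psi$ need be neither injective nor surjective. A relation presented as a span $\tau_0\leftarrow\sigma\to\tau_1$ of simulations is handled by using the rule twice.

\begin{theorem}\label{thm:derived}
The following are derivable.
\begin{enumerate}
\item The two rules of univalent reference types~\cite[Figure~2]{sgb24}: any two allocations commute, and for mutually inverse $f^+:\sigma\to\tau$ and $f^-:\tau\to\sigma$,
\[
\ell\gets\Alloc e;\ \Ret\gl{\Get\ell,\Put\ell}\ \equiv\ \ell\gets\Alloc(f^+e);\ \Ret\gl{\Map f^-(\Get\ell),\ \Put\ell\circ f^+}.
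\]
For the latter it suffices that $f^-(f^+x)\equiv x$.
\item $\kw{tally}\equiv\kw{toggle}$.
\item $\ell\gets\Alloc\kw{true};\ \Ret(\lambda\_.\,\Get\ell)\ \equiv\ \Ret(\lambda\_.\,\Step;\ \Ret\kw{true})$.
\item Encode $\exists\alpha.S$ as $\forall\beta.(\forall\alpha.S\to\T\beta)\to\T\beta$, and put $\kw{pack}(\sigma,a):\equiv\Lambda\beta.\lambda k.\,(g\gets k\,\sigma;\ g\,a)$. If $S=\prod_j(P_j\to Q_j)$ and the first premise of \textsc{simulation} holds, then $\kw{pack}(\sigma,\vec a)\equiv\kw{pack}(\tau,\vec b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write operations of type $1\to\alpha$ as constants.

(1) Commutation of allocations is an instance of (L2). For the second rule, take $\psi=f^+$ and the interface $z:\alpha$, $p:\alpha\to\sigma$, $q:\sigma\to\alpha$, implemented by $(e,\id,\id)$ and $(f^+e,f^-,f^+)$. The only non-trivial premise is $x\equiv f^-(f^+x)$. Use the client $\ell\gets\Alloc z;\ \Ret\gl{\Map p\,(\Get\ell),\Put\ell\circ q}$.

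(2) Take $\psi=\kw{odd}$ and the interface $z:\alpha$, $q:\alpha\to\alpha$, $p:\alpha\to\Bool$, implemented by $(0,\kw{succ},\kw{odd})$ and $(\kw{false},\kw{not},\id)$. Use the client
\[
\ell\gets\Alloc z;\ \Ret\gl{(x\gets\Get\ell;\ \Put\ell\,(q\,x)),\ \Map p\,(\Get\ell)}.
\]

(3) Take $\psi=\lambda\_.\kw{true}:1\to\Bool$ and the interface $z:\alpha$, $p:\alpha\to\Bool$, implemented by $(\gl{},\psi)$ and $(\kw{true},\id)$. The client $\ell\gets\Alloc z;\ \Ret(\lambda\_.\,\Map p\,(\Get\ell))$ shows that the left side equals $\ell\gets\Alloc\gl{};\ \Ret(\lambda\_.\,\Get\ell;\ \Ret\kw{true})$. Now apply (G7) and (L1).

(4) Under the binders for $\beta$ and $k$, apply the rule to the client $g\gets k\,\alpha;\ g\,\vec o$.
\end{proof}

Up to $\Step$, item (3) is the equation that Kammar et al.~\cite{klms} give as an example of what their model of local store does not validate.

\section{Denotational semantics in set theory}

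We work in ZFC and write $V_\beta$ for the cumulative hierarchy. Section~\ref{sec:worlds} constructs worlds and semantic types, Section~\ref{sec:monad} constructs the monad, and Section~\ref{sec:model} interprets the language. For a covariant functor $A$, we write $f\cdot a$ for $A(f)(a)$.

\subsection{Semantic worlds and growing universes}\label{sec:worlds}

Fix two disjoint infinite subsets of $V_\omega\setminus\{0,1\}$, whose elements we call \emph{dimensions} and \emph{locations}.

\begin{definition}[Stages]
A \emph{stage} $s=(n,I,L)$ consists of a \emph{level} $n\in\mathbb N$, a finite set $I$ of dimensions, and a finite set $L$ of locations. A \emph{stage map} $\theta:(n,I,L)\to(n',I',L')$ requires $n'\le n$, and consists of a function $I\to I'\cup\{0,1\}$ and an injection $L\to L'$. Stage maps compose with the convention $\theta(0)=0$, $\theta(1)=1$.

If $n>0$, we put $s^-=(n-1,I,L)$. The \emph{tick} $t:s\to s^-$ is the identity on $I$ and $L$. A map $\theta:s\to s'$ into a stage of positive level induces $\theta^-:s^-\to s'^-$ with $\theta^-t=t\theta$.
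\end{definition}

\begin{construction}[Worlds and universes]\label{con:worlds}
Put $\lambda_n=\omega\cdot(n+2)$ for $n\ge-1$. We define a category $\W$ of worlds and a functor $\U$ from stages to sets, simultaneously by recursion on the level $n$.
\begin{enumerate}
\item A \emph{world} $w$ of level $n$ is a stage $|w|=(n,I,L)$ together with a \emph{label} $w(\ell)$ for each $\ell\in L$. If $n>0$ the label is an element of $\U(|w|^-)$, and if $n=0$ it is $*$. For a stage map $\theta$ out of $|w|$, we write $\theta\cdot w(\ell)$ for $\theta^-\cdot w(\ell)$, or for $*$ if the codomain has level $0$.
\item A \emph{morphism} $f:w\to v$ is a stage map $|w|\to|v|$ with $v(f\ell)=f\cdot w(\ell)$ for all $\ell$.
\item For $s$ of level $n$, the category $s{\downarrow}\W$ has as objects the pairs $(v,\theta)$ of a world and a stage map $\theta:s\to|v|$. Its morphisms $(v,\theta)\to(v',f\theta)$ are the morphisms $f:v\to v'$. A functor $X:s{\downarrow}\W\to\mathbf{Set}$ is \emph{bounded} if for each $k\le n$ there is $\beta<\lambda_k$ such that $X(v,\theta)\in V_\beta$ whenever $\lev v\le k$.
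\item $\U(s)$ is the set of bounded functors on $s{\downarrow}\W$. Stage maps act by $(\theta\cdot X)(v,\theta')=X(v,\theta'\theta)$.
\end{enumerate}
Clauses 1 and 2 use $\U$ only below level $n$, and clauses 3 and 4 use only worlds of level at most $n$. The recursion is therefore well founded.
\end{construction}

If a stage map $\theta:|w|\to s$ is bijective on locations, there is a unique world on $s$ that makes $\theta$ a morphism. In this way we obtain the tick $t:w\to w^-$, and the inclusion $\iota:w\to w+i$ that adds a fresh dimension $i$. The latter has two retractions $\varepsilon_0,\varepsilon_1:w+i\to w$, which send $i$ to $0$ and to $1$. If $f:w\to v$ is a morphism and $\lev v>0$, then so is $f^-:w^-\to v^-$.

\begin{lemma}\label{lem:size}
Worlds of level at most $n$, and morphisms between them, are elements of $V_{\lambda_{n-1}}$. If $s$ has level $n$, then $\U(s)\subseteq V_{\lambda_n}$.
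\end{lemma}

\begin{proof}
We use induction on $n$. A world or morphism is a finite structure built from hereditarily finite sets and labels. Labels lie in $V_{\lambda_{n-1}}$ by induction, and $\lambda_{n-1}$ is a limit ordinal. This proves the first claim. Hence each $X\in\U(s)$ consists of functions defined on subsets of $V_{\lambda_{n-1}}$, with values of rank below some fixed $\beta<\lambda_n$. So $X$ has rank below $\lambda_n$.
\end{proof}

\begin{definition}[Semantic types]
For a finite set $\Xi$ of type variables, $\W_\Xi$ is the category of pairs $(w,\rho)$ with $\rho\in\U(|w|)^\Xi$. Its morphisms $(w,\rho)\to(v,f\cdot\rho)$ are the morphisms $f:w\to v$. Given $A:\W_\Xi\to\mathbf{Set}$, a stage $s$, and $\rho\in\U(s)^\Xi$, the \emph{code} $\code{A}\rho$ is the functor $(v,\theta)\mapsto A(v,\theta\cdot\rho)$ on $s{\downarrow}\W$. We call $A$ a \emph{semantic type} over $\Xi$ if all its codes are bounded.
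\end{definition}

Codes satisfy $\theta\cdot\code{A}\rho=\code{A}(\theta\cdot\rho)$. So for semantic types $B$ over $\Xi,\alpha$ and $A$ over $\Xi$, we may define the substitution $B[A](w,\rho)=B(w,\rho,\code{A}\rho)$. Its code at $\rho$ is the code of $B$ at $(\rho,\code{A}\rho)$, so it is a semantic type.

\begin{construction}[Connectives]\label{con:types}
The types $1$ and $\Nat$ are constant functors, and $\times$ and $+$ are computed pointwise. A type variable denotes $(w,\rho)\mapsto\rho(\alpha)(w,\id)$, whose code at $\rho$ is $\rho(\alpha)$. The other connectives have the following values at $(w,\rho)$.
\begin{itemize}
\item $A\Rightarrow B$ is the set of natural families of functions $p_f:A(v,f\cdot\rho)\to B(v,f\cdot\rho)$, indexed by the morphisms $f:w\to v$.
\item $\Ltr A$ is $A(w^-,t\cdot\rho)$, or $\{*\}$ at level $0$. Morphisms $f$ act through $f^-$.
\item $\Rf A$ is the set of locations $\ell$ of $w$ with $w(\ell)=t\cdot\code{A}\rho$, or of all locations at level $0$. Morphisms act by $\ell\mapsto f\ell$.
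\item $\forall B$ is the set of families $p(f,X)\in B(v,f\cdot\rho,X)$, indexed by the morphisms $f:w\to v$ with $\lev v<\lev w$ and by $X\in\U(|v|)$, such that $u\cdot p(f,X)=p(uf,u\cdot X)$ for all $u:v\to v'$.
\item $\mu B$ is the unique $M$ with $M=\Ltr(B[M])$. It is defined by recursion on the level, since the right side at level $n$ uses $M$ only below level $n$.
\end{itemize}
On $A\Rightarrow B$ and $\forall B$, morphisms act by precomposition of the index $f$.
\end{construction}

\begin{lemma}\label{lem:types}
These connectives preserve semantic types, and commute strictly with weakening and substitution. The semantic types over $\Xi$ form a full subcategory of $[\W_\Xi,\mathbf{Set}]$ that is closed under finite products, binary coproducts and exponentials.
\end{lemma}

\begin{proof}
Fix a stage, an environment $\rho$, and a level $k$. For $\times$, $+$ and $\Rightarrow$, choose $\beta$ with $\lambda_{k-1}\le\beta<\lambda_k$ that bounds the codes of both arguments at levels $\le k$. By Lemma~\ref{lem:size}, the new sets at those levels are built from elements of $V_\beta$ by a fixed finite number of pairings and subset formations. They therefore lie in $V_{\beta+c}$ for a fixed finite $c$, and $\beta+c<\lambda_k$.

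For $\kw{ref}$, $\Ltr$, $\forall$ and $\mu$, the same argument applies with $\beta=\lambda_{k-1}$. Indeed, every value of a semantic type at a level below $k$ lies in $V_{\lambda_{k-1}}$, and so does every index $(f,X)$ used by $\forall$. For $\mu$, this is proved along with the recursion defining it.

The value of each connective other than $\mu$ at $(w,\rho)$ depends only on $w$ and the codes of its arguments at $\rho$ (for $\forall$, at the environments $(f\cdot\rho,X)$). Hence it commutes with weakening and substitution. For $\mu$, this follows from uniqueness. Finally, morphisms out of $(w,\rho)$ are just morphisms out of $w$, so $\Rightarrow$ is the usual exponential of functors.
\end{proof}

From now on we usually omit $\rho$, which is carried along by every morphism. We write $\kw{next}:A\to\Ltr A$ for the natural map $a\mapsto t\cdot a$, with value $*$ at level $0$.

\subsection{A strong monad for local store}\label{sec:monad}

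The monad adapts the hiding construction of~\cite{pp02,klms}; our state morphisms play the role of the initialisations of~\cite{klms}. We additionally allow them to lower the level and to substitute for dimensions.

\begin{definition}[States]
A \emph{heap} $h$ on $w$ assigns to each location $\ell$ an element $h(\ell)\in w(\ell)(w^-,\id)$, or $*$ at level $0$. A \emph{state} is a pair $(w,h)$. For $f:w\to v$, applying the functor $w(\ell)$ to $f^-$ sends $h(\ell)$ to an element
\[
f\cdot h(\ell)\in w(\ell)(v^-,f^-)=v(f\ell)(v^-,\id),
\]
which we take to be $*$ if $\lev v=0$. A \emph{state morphism} $f:(w,h)\to(v,g)$ is a morphism with $g(f\ell)=f\cdot h(\ell)$ for all $\ell$. If $f$ is bijective on locations, there is exactly one such $g$, written $f\cdot h$.
\end{definition}

If $\ell\in\Rf A(w)$, then the possible contents of $\ell$ are exactly the elements of $\Ltr A(w)$, and the two notions of transport agree.

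\begin{definition}[Outcomes]
An \emph{extension} is a morphism $e:w\to w'$ that sends dimensions injectively to dimensions. A \emph{result} of type $A$ over $w$ is a triple $(e,h',a)$ of an extension $e:w\to w'$, a heap $h'$ on $w'$, and an element $a\in A(w')$. Its \emph{cost} is $\lev w-\lev w'$.

A \emph{comparison} $(e,h',a)\to(\tilde e,\tilde h,\tilde a)$ is a level-preserving state morphism $u:(w',h')\to(\tilde w,\tilde h)$ with $ue=\tilde e$ and $u\cdot a=\tilde a$. We write $[e,h',a]$ for the class of a result under the equivalence relation generated by comparisons. The set $\Out_A(w)$ of \emph{outcomes} consists of these classes and one further element $\bot$.
\end{definition}

The cost counts steps, and $\bot$ means that the level was exhausted. Equivalent results have equal cost. A comparison can add garbage, rename new locations, and send new dimensions to $0$ or $1$. An extension $e:w\to w'$ induces a map $e^*:\Out_A(w')\to\Out_A(w)$, given by
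\[
e^*[e',h'',a]=[e'e,h'',a],\qquad e^*\bot=\bot.
\]
Next we push outcomes forward along state morphisms, leaving any additional cells untouched.

\begin{definition}[Frames]
Let $f:(w,h)\to(v,g)$ be a state morphism. Let $R=(e,h',a)$ and $S=(d,g',b)$ be results over $w$ and $v$, where $e:w\to w'$ and $d:v\to v'$. We say that $S$ \emph{frames $R$ along $f$} if they have equal cost and there is a state morphism $f':(w',h')\to(v',g')$, called the \emph{witness}, such that:
\begin{itemize}
\item[(F1)] $f'e=df$ and $f'\cdot a=b$;
\item[(F2)] if a location $\ell$ of $v$ is outside the image of $f$, then $d\ell$ is outside the image of $f'$, and $g'(d\ell)=d\cdot g(\ell)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:frame}
With the notation above:
\begin{enumerate}
\item $R$ has a frame along $f$ if and only if its cost is at most $\lev v$.
\item Frames along $f$ of equivalent results are equivalent.
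\item If $S$ frames $R$ along $f$ and $S_1$ frames $S$ along $f_1$, then $S_1$ frames $R$ along $f_1f$.
\item Suppose that $S$ frames $R$ along $f$ with witness $f'$, and that $(d',g'',b')$ frames $(e',h'',a')$ along $f'$. Then $(d'd,g'',b')$ frames $(e'e,h'',a')$ along $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Necessity is clear. Suppose $R$ has cost $k\le\lev v$. Let $v'$ have level $\lev v-k$. Its dimensions and locations are those of $v$, together with fresh copies of those of $w'$ that lie outside the image of $e$. Let $d$ be the inclusion. Define $f'(ex)=dfx$, and let $f'$ send each remaining name to its copy. This is well defined because $e$ is an extension.

Label $d\ell$ by $d\cdot v(\ell)$ and $f'\ell'$ by $f'\cdot w'(\ell')$. These prescriptions overlap only when $\ell=f\ell_0$ and $\ell'=e\ell_0$, and then both give $df\cdot w(\ell_0)$. Put $g'(f'\ell')=f'\cdot h'(\ell')$, and put $g'(d\ell)=d\cdot g(\ell)$ for $\ell$ outside the image of $f$. Then $(d,g',f'\cdot a)$ is a frame, which we call \emph{canonical}.

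(2) Let $(\tilde d,\tilde g,\tilde b)$ be any frame of $R$, with witness $\tilde f$. Since $\tilde fe=\tilde df$, the equations $ud=\tilde d$ and $uf'=\tilde f$ determine a function $u$ on the names of the canonical frame. Every location of $v'$ is either some $f'\ell'$, or $d\ell$ with $\ell$ outside the image of $f$. The function $u$ is injective on each of these two classes, and their images are disjoint by (F2). It preserves labels because $\tilde d$ and $\tilde f$ do. It preserves contents on the first class because $\tilde f$ does, and on the second by (F2). The levels agree because the costs do. So $u$ is a comparison, and all frames of $R$ are equivalent.

If $u:R\to\tilde R$ is a comparison, then a frame of $\tilde R$ with witness $f'$ is also a frame of $R$, with witness $f'u$. Together with (1), this proves (2).

(3) Let $S_1=(d_1,g_1',b_1)$, let $f_1$ have codomain $(v_1,g_1)$, and let the witnesses be $f'$ and $f_1'$. We use the witness $f_1'f'$. Condition (F1) is immediate. Let $\ell$ be outside the image of $f_1f$. If it is outside the image of $f_1$, use (F2) for $S_1$. Otherwise $\ell=f_1\ell_0$ with $\ell_0$ outside the image of $f$. Then $d_1\ell=f_1'd\ell_0$ is outside the image of $f_1'f'$, because $f_1'$ is injective and $d\ell_0$ is outside the image of $f'$. Moreover
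\[
g_1'(d_1\ell)=f_1'\cdot g'(d\ell_0)=f_1'd\cdot g(\ell_0)=d_1f_1\cdot g(\ell_0)=d_1\cdot g_1(\ell).
\]

(4) Use the witness $f''$ of the second frame. Costs add, and (F1) is immediate. If $\ell$ is outside the image of $f$, then $d\ell$ is outside the image of $f'$. Hence $d'd\ell$ is outside the image of $f''$, and $g''(d'd\ell)=d'\cdot g'(d\ell)=d'd\cdot g(\ell)$.
\end{proof}

For a state morphism $f:(w,h)\to(v,g)$, define $f_*:\Out_A(w)\to\Out_A(v)$ as follows. It sends the class of $R$ to the class of its frames, or to $\bot$ if there are none, and it sends $\bot$ to $\bot$. Every result frames itself along the identity. So by Lemma~\ref{lem:frame}(1)--(3), $\Out_A$ is a functor on states.

\begin{lemma}[Hiding]\label{lem:hiding}
Let $e:w\to w'$ be an extension and let $u:(w',h')\to(\tilde w,\tilde h)$ be a level-preserving state morphism such that $ue$ is an extension. Then $(ue)^*\circ u_*=e^*$.
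\end{lemma}

\begin{proof}
Both sides fix $\bot$. Since $u$ preserves the level, any result $(e',h'',a)$ over $w'$ has a frame $(d,g,b)$ along $u$. Its witness $u'$ preserves the level and satisfies $u'e'e=due$. So $u'$ is a comparison $(e'e,h'',a)\to(due,g,b)$.
\end{proof}

\begin{construction}[The monad]\label{con:monad}
Let $\T A(w)$ be the set of families $m(f,g)\in\Out_A(v)$, indexed by morphisms $f:w\to v$ and heaps $g$ on $v$, such that
\[
m(uf,g')=u_*\,m(f,g)\qquad\text{for every state morphism }u:(v,g)\to(v',g').
\]
Morphisms act by precomposition.

A natural transformation $\Gamma\to\T A$ is then the same thing as a \emph{program}: a family $M(h,\gamma)\in\Out_A(w)$, indexed by states $(w,h)$ and $\gamma\in\Gamma(w)$, with $f_*M(h,\gamma)=M(g,f\cdot\gamma)$ for every state morphism $f:(w,h)\to(v,g)$. The program $M$ corresponds to the transformation sending $\gamma$ to the family $(f,g)\mapsto M(g,f\cdot\gamma)$.

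The unit is the program $\kw{ret}(h,a)=[\id,h,a]$. For programs $M:\Gamma\to\T A$ and $N:\Gamma\times A\to\T B$, put
\[
(M\gg N)(h,\gamma)=
\begin{cases}
\bot&\text{if }M(h,\gamma)=\bot,\\
e^*N(h',e\cdot\gamma,a)&\text{if }M(h,\gamma)=[e,h',a].
\end{cases}
\]
\end{construction}

\begin{lemma}\label{lem:monad}
$\T$ is a strong monad on semantic types. It commutes strictly with weakening and substitution.
\end{lemma}

\begin{proof}
Heaps at levels $\le k$ lie in $V_{\lambda_{k-1}}$. Hence the argument given for $\Rightarrow$ in Lemma~\ref{lem:types} shows that $\T A$ is a semantic type and that $\T$ commutes with weakening and substitution.

The unit is a program, since $(\id,g,f\cdot a)$ frames $(\id,h,a)$ along $f$ with witness $f$. To see that $M\gg N$ is well defined, let $u:(e,h',a)\to(\tilde e,\tilde h,\tilde a)$ be a comparison. By Lemma~\ref{lem:hiding},
\[
\tilde e^*N(\tilde h,\tilde e\cdot\gamma,\tilde a)=(ue)^*u_*N(h',e\cdot\gamma,a)=e^*N(h',e\cdot\gamma,a).
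\]

To see that it is a program, let $f:(w,h)\to(v,g)$ be a state morphism. If $M(h,\gamma)$ is $\bot$ or has cost above $\lev v$, then both sides of the required equation are $\bot$. Otherwise $M(h,\gamma)=[e,h',a]$ has a frame $(d,g',b)$ with witness $f'$, which represents $M(g,f\cdot\gamma)$, and
\[
N(g',df\cdot\gamma,b)=f'_*N(h',e\cdot\gamma,a).
\]
If $N(h',e\cdot\gamma,a)$ is $\bot$, or if the two costs sum to more than $\lev v$, then both sides are again $\bot$. In the remaining case they agree by Lemma~\ref{lem:frame}(4).

The unit and associativity laws follow from $\id^*=\id$, $(e'e)^*=e^*e'^*$, and $e^*[\id,h',a]=[e,h',a]$. The operation $\gg$ is natural in $\Gamma$ by its definition. These data are exactly a strong monad in Kleisli form.
\end{proof}

\subsection{The model of local reference types}\label{sec:model}

Types and contexts are interpreted by Constructions~\ref{con:types} and~\ref{con:monad}, and terms by natural transformations. The pure fragment uses Lemma~\ref{lem:types}. We now give the remaining operations.

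\subsubsection{Stepping, recursion, and polymorphism}\label{sec:rec}

Define $\Wait:\Ltr A\to\T A$ by
\[
\Wait(h,x)=\bot\ \text{ at level }0,\qquad\Wait(h,x)=[t,t\cdot h,x]\ \text{ otherwise}.
\]
This is a program. Along a state morphism $f$ into level $0$, both sides of the required equation are $\bot$; otherwise $f^-$ witnesses the required frame. We interpret $\Step$ as $\Wait(*)$. It follows that
\begin{equation}\label{eq:wait}
\Wait(\Next a)=\Step;\ \Ret a.
\end{equation}

For any natural $F:\Gamma\times\Ltr C\to C$, define $\kw{fix}_w(\gamma)=F_w(\gamma,\kw{fix}_{w^-}(t\cdot\gamma))$ by recursion on the level, with second argument $*$ at level $0$. Induction on the level shows that this is natural, and that it is the unique natural solution of $\kw{fix}(\gamma)=F(\gamma,\Next\kw{fix}(\gamma))$. If the body of a recursive function denotes $M:\Gamma\times C\times A\to\T B$, where $C=(A\Rightarrow\T B)$, we interpret the function as the fixed point of
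\[
F(\gamma,p)=\lambda x.\,(q\gets\Wait\,p;\ M(\gamma,q,x)).
\]

Since $\mu B=\Ltr(B[\mu B])$, we can interpret $\kw{fold}$ by $\kw{next}$ and $\kw{unfold}$ by $\Wait$.

If $E:\Gamma\to B$ is natural over $\Xi,\alpha$, where $\Gamma$ is a type over $\Xi$, put
\[
(\Lambda E)(\gamma)(f,X)=E_{(v,f\cdot\rho,X)}(f\cdot\gamma).
\]
Define $\kw{inst}_A:\forall B\to\Ltr(B[A])$ by $p\mapsto p(t,t\cdot\code{A}\rho)$, with value $*$ at level $0$. It is natural by the condition in the definition of $\forall B$. Type application is interpreted by $\Wait\circ\kw{inst}_A$. Naturality of $E$ gives $\kw{inst}_A\circ\Lambda E=\kw{next}\circ E[A]$.

\subsubsection{Store operations}\label{sec:store}

For a state $(w,h)$, a reference $\ell\in\Rf A(w)$, and $a\in A(w)$, put
\[
\kw{get}(h,\ell)=\Wait(h,h(\ell)),\qquad
\kw{set}(h,\ell,a)=[\id,\ h[\ell\mapsto\Next a],\ *].
\]
For allocation, choose a fresh location $\ell$. Let $\iota:w\to w+\ell$ be the inclusion into the world with transported labels and with $\ell$ labelled so that $\ell\in\Rf A(w+\ell)$. Let $h+a$ hold $\iota\cdot h(\ell')$ at each old location $\ell'$, and $\Next(\iota\cdot a)$ at $\ell$. Then $\iota:(w,h)\to(w+\ell,h+a)$ is a state morphism. Put
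\[
\kw{alloc}(h,a)=[\iota,\ h+a,\ \ell].
\]

These three families are programs. Let $f:(w,h)\to(v,g)$ be a state morphism. For $\kw{get}$, use $g(f\ell)=f\cdot h(\ell)$ and the fact that $\Wait$ is a program. For $\kw{set}$, the witness is $f$ itself; (F2) holds because the updated location $f\ell$ is in the image of $f$. For $\kw{alloc}$, the witness extends $f$ by sending one fresh location to the other. The case $f=\id$ also shows that the choice of $\ell$ is irrelevant.

Finally, $\kw{eq}$ compares locations. It is natural because morphisms are injective on locations.

\subsubsection{Data abstraction}

In the terminology of Cavallo and Harper~\cite{ch}, the next lemma says that every computation type is bridge-discrete. It plays the role of Reynolds' identity extension lemma.

\begin{lemma}\label{lem:discrete}
For any semantic type $A$ and any $m\in\T A(w+i,\iota\cdot\rho)$, we have $\varepsilon_0\cdot m=\varepsilon_1\cdot m$.
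\end{lemma}

\begin{proof}
Fix $f:w\to v$ and a heap $g$ on $v$. Extend $f$ to $f^+:w+i\to v+j$ by sending $i$ to a fresh dimension $j$. For $\varepsilon\in\{\varepsilon_0,\varepsilon_1\}$, we have $f\varepsilon=\varepsilon f^+$. Also $\varepsilon:(v+j,\iota\cdot g)\to(v,g)$ is a level-preserving state morphism with $\varepsilon\iota=\id$. By Lemma~\ref{lem:hiding},
\[
(\varepsilon\cdot m)(f,g)=m(\varepsilon f^+,g)=\varepsilon_*\,m(f^+,\iota\cdot g)=\iota^*\,m(f^+,\iota\cdot g).
\]
The last expression does not depend on $\varepsilon$.
\end{proof}

\begin{lemma}[Abstraction]\label{lem:abstraction}
Let $\Gamma$ and $K$ be semantic types over $\Xi$, let $S$ be any semantic type over $\Xi,\alpha$, and let $c:\Gamma\times S\to\T K$ be natural over $\Xi,\alpha$. For all $\gamma\in\Gamma(w,\rho)$, $Z\in\U(|w+i|)$ and $o\in S(w+i,\iota\cdot\rho,Z)$,
\[
c_{(w,\rho,\,\varepsilon_0\cdot Z)}(\gamma,\varepsilon_0\cdot o)=c_{(w,\rho,\,\varepsilon_1\cdot Z)}(\gamma,\varepsilon_1\cdot o).
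\]
\end{lemma}

\begin{proof}
Since $\T$ commutes with weakening, $m=c_{(w+i,\,\iota\cdot\rho,\,Z)}(\iota\cdot\gamma,o)$ is an element of $\T K(w+i,\iota\cdot\rho)$. By naturality of $c$, the two sides are $\varepsilon_0\cdot m$ and $\varepsilon_1\cdot m$. Apply Lemma~\ref{lem:discrete}.
\end{proof}

It remains to turn a simulation into such a pair $(Z,o)$. The type $Z$ below is a variant of the types used to represent relations in~\cite{bcm,nvd,ch}.

\begin{lemma}\label{lem:simulation}
If the equational premises of \textsc{simulation} hold in the model, then so does its conclusion.
\end{lemma}

\begin{proof}
Fix $(w,\rho)$ and $\gamma\in\Gamma(w,\rho)$. Let $X,Y\in\U(|w|)$ be the codes of $\sigma,\tau$ at $\rho$. We use $\psi$, $a_j$, $b_j$ also for the values of these terms at $\gamma$. Thus $\psi$ is a natural family $\psi_f:X(v,f)\to Y(v,f)$, indexed by the morphisms $f:w\to v$.

\emph{The type.} Choose a fresh dimension $i$. For a stage map $\theta:|w+i|\to|v|$, put
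\[
Z(v,\theta)=
\begin{cases}
X(v,\theta\iota)&\text{if }\theta(i)=0,\\
Y(v,\theta\iota)&\text{if }\theta(i)=1,\\
X(v,\theta\iota)&\text{if $\theta(i)$ is a dimension and $\theta\iota$ is a morphism }w\to v,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
A morphism $u:v\to v'$ acts by $X(u)$ in the first case, by $Y(u)$ in the second, and by the empty map in the fourth. In the third case, $u\theta\iota$ is again a morphism. There $u$ acts by $\psi_{u\theta\iota}\circ X(u)$ if $u\theta(i)=1$, and by $X(u)$ otherwise. Naturality of $\psi$ makes $Z$ a functor. It is bounded because $X$ and $Y$ are. By construction, $\varepsilon_0\cdot Z=X$ and $\varepsilon_1\cdot Z=Y$.

For each morphism $f:w+i\to v$, let $\chi_f:X(v,f\iota)\to Z(v,f)$ be $\psi_{f\iota}$ if $f(i)=1$, and the identity otherwise. The definition of $Z$ on morphisms makes this family natural. So $\chi$ is a function from $\iota\cdot X$ to $Z$ at the world $w+i$, with $\varepsilon_0\cdot\chi=\id$ and $\varepsilon_1\cdot\chi=\psi$.

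\emph{The operations.} Fix $j$ and drop it from the notation. Let $P\gl{\chi}$ and $Q\gl{\chi}$ be the denotations of the functorial actions, evaluated at $\chi$. If $f(i)\ne1$, then $P\gl{\chi}_f$ is an identity map, since $P$ is built from $\alpha$ and constants by pointwise sums and products. If $f(i)=1$, then $f=f\iota\varepsilon_1$, so $f\cdot Z=f\iota\cdot Y$ and $f\cdot\chi=f\iota\cdot\psi$. We may therefore define
\[
o_f=
\begin{cases}
b_{f\iota}&\text{if }f(i)=1,\\
Q\gl{\chi}_f\circ a_{f\iota}&\text{otherwise.}
\end{cases}
\]
For every $f$ we have
\begin{equation}\label{eq:square}
o_f\circ P\gl{\chi}_f=Q\gl{\chi}_f\circ a_{f\iota}.
\end{equation}
This holds by definition if $f(i)\ne1$. If $f(i)=1$, it is the premise of the rule, evaluated at $f\iota\cdot\gamma$.

We check that $o$ is natural with respect to a morphism $u:v\to v'$. If $f(i)=1$, this is naturality of $b$. Otherwise every argument of $o_f$ has the form $P\gl{\chi}_f(x)$. By \eqref{eq:square} at $f$ and at $uf$, and naturality of $a$, $P\gl{\chi}$ and $Q\gl{\chi}$,
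\[
u\cdot o_f\bigl(P\gl{\chi}_f(x)\bigr)
=Q\gl{\chi}_{uf}\bigl(a_{uf\iota}(u\cdot x)\bigr)
=o_{uf}\bigl(P\gl{\chi}_{uf}(u\cdot x)\bigr)
=o_{uf}\bigl(u\cdot P\gl{\chi}_f(x)\bigr).
\]
Thus $o\in(P\Rightarrow Q)(w+i,\iota\cdot\rho,Z)$. We have $\varepsilon_1\cdot o=b$, and $\varepsilon_0\cdot o=Q\gl{\id}\circ a=a$. Now apply Lemma~\ref{lem:abstraction} to the client, with $Z$ and the tuple $(o_j)_j$.
\end{proof}

\subsubsection{The main theorem}

\begin{theorem}\label{thm:main}
In ZFC, there is a model of the language of Section~\ref{sec:language} that satisfies \textup{(G1)--(G9)}, \textup{(L1)--(L7)} and \textsc{simulation}. In particular, it satisfies the theory of univalent reference types of~\cite{sgb24}. In this model:
\begin{enumerate}
\item types are bounded co-presheaves on the semantic worlds of Construction~\ref{con:worlds}, and terms are natural transformations;
\item references can be allocated, read, written and compared at every semantic type, whether or not it is definable;
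\item computations are interpreted by the strong monad of Construction~\ref{con:monad}.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:types} and~\ref{lem:monad} give the $\beta/\eta$-laws and the monad laws. The operations of Sections~\ref{sec:rec} and~\ref{sec:store} depend on their type arguments only through codes, so the interpretation of terms commutes with type substitution, by induction on terms. The \textsc{simulation} rule is Lemma~\ref{lem:simulation}. Laws (G1) and (G9) follow from \eqref{eq:wait} and the equations for $\kw{fix}$ and $\kw{inst}$.

We check the remaining laws at a state $(w,h)$ and environment $\gamma$. Let $r,r'$ denote the locations $\ell,\ell'$, and let $m$ denote the program $M$.

\emph{Reading and writing.} In (G2), (G5), (G6), (G7) and (L7), both sides take the same number of initial steps, and both are $\bot$ if the level is too small for these. Otherwise, naturality of $\kw{next}$ shows that both sides have the value listed here:
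\[
\begin{array}{ll}
\text{(G2)}&[t,\ t\cdot(h[\ell\mapsto\Next a]),\ t\cdot a]\\
\text{(G5)}&[tt,\ tt\cdot h,\ \gl{t\cdot h(\ell),\,t\cdot h(\ell')}]\\
\text{(G6)}&[t,\ t\cdot h,\ h(\ell)]\\
\text{(G7)}&t^*M(t\cdot h,\,t\cdot\gamma)\\
\text{(L7)}&[t,\ t\cdot(h[\ell\mapsto\Next a]),\ h(\ell')]\quad\text{when }\ell\ne\ell'.
\end{array}
\]
Laws (G3) and (G4) hold because an update overwrites the previous contents. Law (L6) holds because updates at distinct locations commute. Laws (L3)--(L5) hold because $\kw{eq}$ is equality of locations and allocation chooses a fresh one.

\emph{Law \textup{(G8)}.} Both sides are $\bot$ at level $0$. Otherwise the right side is $t^*t_*M(h,\gamma)$. If $M(h,\gamma)$ is $\bot$ or ends at level $0$, both sides are $\bot$. In the remaining case, let $M(h,\gamma)=[e,h',b]$. Then $(e^-,t\cdot h',t\cdot b)$ frames $(e,h',b)$ along $t$, with witness $t$. Since $e^-t=te$, both sides equal $[te,t\cdot h',t\cdot b]$.

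\emph{Law \textup{(L1)}.} The left side is $\iota^*M(h+a,\iota\cdot\gamma)=\iota^*\iota_*M(h,\gamma)$. This equals $M(h,\gamma)$ by Lemma~\ref{lem:hiding}, with $e=\id$ and $u=\iota$.

\emph{Law \textup{(L2)}.} Again $M(h+a,\iota\cdot\gamma)=\iota_*M(h,\gamma)$, so both sides are $\bot$ if $M(h,\gamma)$ is. Otherwise let $M(h,\gamma)=[e,h',b]$ with $e:w\to w'$. Let $\iota:w\to w+\ell$ and $\iota':w'\to w'+\ell'$ be the two allocations, and extend $e$ to $e^+$ by $\ell\mapsto\ell'$. Then $(e^+,\ h'+e\cdot a,\ \iota'\cdot b)$ frames $(e,h',b)$ along $\iota$, with witness $\iota'$. Since $e^+\iota=\iota'e$, both sides equal $[\iota'e,\ h'+e\cdot a,\ \gl{\ell',\iota'\cdot b}]$.

The theory of univalent reference types now holds by Theorem~\ref{thm:derived}(1).
\end{proof}

\begin{remark}
For any ordinal $\xi$, the proofs work unchanged with $\lambda_n=\xi+\omega\cdot(n+2)$. So any prescribed set of sets can be made available as types of cell contents.
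\end{remark}

\section{Observations and first-order completeness}

We now show that the model identifies neither too much nor, at first order, too little. A \emph{data type} is built from $1$ and $\Nat$ by $\times$ and $+$; it denotes a constant functor. A \emph{first-order type} may also use $\Rf\Nat$. An \emph{observation} is the denotation of a closed term of type $\T\delta$, where $\delta$ is a data type.

The first result is a guarded form of the effect masking property of~\cite{klms}. Let $\Omega$ be the term $(\kw{rec}\,f\,x.\,f\,x)\,\gl{}$.

\begin{theorem}\label{thm:masking}
Let $\delta$ be a data type with underlying set $D$. The global elements of $\T\delta$ are exactly the denotations of $\Omega$ and of $(\Step^k;\ \Ret d)$ for $k\in\mathbb N$ and $d\in D$. These are pairwise distinct.
\end{theorem}

\begin{proof}
Let $0_n$ be the state of level $n$ with no dimensions or locations. It has a unique state morphism to each state of level at most $n$. So a global element is determined by its outcomes at the states $0_n$.

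Any result over $0_n$ of cost $k$ and value $d$ receives a comparison from the result with final state $0_{n-k}$ and value $d$. Comparisons preserve $k$ and $d$. Hence $\Out_\delta(0_n)=\{\bot\}\sqcup(\{0,\dots,n\}\times D)$. The tick $0_n\to0_{n-1}$ sends $(n,d)$ to $\bot$ and fixes the other elements.

A compatible sequence of outcomes is therefore either constantly $\bot$, or equal to some $(k,d)$ for $n\ge k$ and to $\bot$ for $n<k$. The latter is the sequence of $\Step^k;\Ret d$. The former is that of $\Omega$, because $\Omega\equiv\Step;\Omega$.
\end{proof}

The second result is an analogue of Staton's completeness theorem~\cite{staton}. Only the types of the inputs and the result are restricted. The terms may use higher-order store, polymorphism and recursion internally.

\begin{theorem}\label{thm:complete}
Let $\Gamma\vdash m,m':\T\varphi$ have no free type variables, where $\varphi$ and the types in $\Gamma$ are first-order. Then $m$ and $m'$ have the same denotation if and only if $C[m]$ and $C[m']$ denote the same observation for every closing context $C$ whose type is $\T\delta$ for a data type $\delta$.
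\end{theorem}

\begin{proof}
The forward direction is compositionality. For the converse, we first reduce to simple states.

Call a state \emph{plain} if it has no dimensions and all its locations belong to $\Rf\Nat$. At positive levels its contents are numbers, on which transport acts trivially. Given any state $(w,h)$ and any $K\subseteq\Rf\Nat(w)$, the plain state on $K$ with the same level and contents includes into $(w,h)$ by a state morphism.

An element of a first-order type is a finite tree whose leaves are units, numbers and locations. It comes from the plain state on any such $K$ that contains its locations. Consequently, a result $(e,h',a)$ of type $\varphi$ over a plain state is equivalent to a \emph{reduced} result: one whose final state is plain and has only the locations that occur in $a$ or in the image of $e$.

Suppose that $m$ and $m'$ differ at a state of level $n$ and an environment $\gamma$. By naturality, they already differ at the plain state $H_n$ on the locations $\ell_1,\dots,\ell_p$ that occur in $\gamma$. One of the two outcomes there is not $\bot$. Say it is that of $m$, with cost $k\le n$. Let $z_1,\dots,z_p$ be the contents of $H_n$, chosen arbitrarily if $n=0$.

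Let $q$ bound the number of location leaves in an element of $\varphi$, and put $N=n+p+q+1$. Let $H_N$ be the plain state of level $N$ with locations $\ell_j$ and contents $z_j$. Ticks give a state morphism $H_N\to H_n$. So $m$ and $m'$ differ at $H_N$, and the outcome of $m$ there has cost $k$.

There is a term $x_1,\dots,x_p:\Rf\Nat,\ y:\varphi\vdash\kw{dump}:\T\delta$ that behaves as follows. It analyses $y$ by cases, reads each $x_j$ and each location leaf of $y$ once, and applies $\kw{eq}$ to every pair of these references. It returns the shape and numeric leaves of $y$, the numbers it read, and the table of comparisons. Since $\varphi$ has finitely many shapes, these data fit in a data type $\delta$. The term takes $\nu\le p+q$ steps, and its output determines $\nu$. Put
\[
C=\ x_1\gets\Alloc z_1;\ \dots;\ x_p\gets\Alloc z_p;\ y\gets(\lambda\Gamma.[-])\,\hat\gamma;\ \kw{dump},
\]
where $\hat\gamma$ spells out $\gamma$ using numerals and the variables $x_j$ in place of the $\ell_j$.

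Run these programs from $0_N$. The allocations produce $H_N$ at no cost. Since $N-k>p+q$, the outcome of $C[m]$ is some pair $(k+\nu,d)$. Suppose that $C[m']$ has the same outcome. Then the outcome of $m'$ at $H_N$ is not $\bot$, and $\kw{dump}$ finishes with the same output $d$. It therefore takes the same number $\nu$ of steps, so $m'$ also has cost $k$.

The output $d$ determines the returned tree, the contents of all locations of a reduced result, and which of the references coincide. Hence the reduced results of $m$ and $m'$ differ only by a renaming of locations that respects the $\ell_j$. This renaming is a comparison, which contradicts the fact that $m$ and $m'$ differ at $H_N$.
\end{proof}

Thus any congruence that contains the equations of the model and one further first-order equation identifies two of the distinct observations listed in Theorem~\ref{thm:masking}.

\section{Conclusions and future work}

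We have given an unconditional model, with semantic worlds, of the equational theory of~\cite{sgb24}. It also provides local store, reference equality, polymorphism with recursive types, and data abstraction along non-invertible maps, which correspond to the four directions proposed at the end of that paper. Several questions remain.
\begin{enumerate}
\item We have not proved the soundness conjecture of~\cite{sgb24} concerning guarded cubical assemblies. Our result shows that it is not needed in order to model their theory.
\item Type application takes a step in our model, because the universe is small only one level later. The impredicative model of~\cite{sgb22} has no such step, and it also interprets dependent types, which we have not considered.
\item Completeness is proved only for the first-order types of Theorem~\ref{thm:complete}, and we do not expect it at all types. For example, the model contains the undefinable operation that runs a computation and then restores the old cells. Our abstraction lemma also relates cells one at a time, so it does not directly express invariants spanning several cells.
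\item Our observations are denotational. Adequacy for an operational semantics, and a comparison with the fully abstract game model of~\cite{mt}, are left for future work.
\end{enumerate}

\end{document}
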